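\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Div}{\operatorname{div}}
\renewcommand{\theenumi}{\roman{enumi}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\usepackage{hyperref}
\begin{document}

\title[Wild abelian fibers and the Iitaka fibration]{Wild abelian fibers and the Iitaka fibration in Kodaira dimension two}
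\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety of Kodaira dimension two in characteristic $p$ whose generic Iitaka fiber is birational to a torsor under an abelian variety of dimension $g$, with $p>2g+1$. We show that $|mK_X|$ defines the Iitaka fibration for some $m$ depending only on $g$ and $p$, and that the Iitaka volumes of these varieties satisfy the descending chain condition. The wild fibers are arbitrary, and neither resolution of singularities nor the minimal model program is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $f\colon X\to S$ be an elliptic surface in characteristic $p>0$. The torsion of $R^1f_\ast\OO_X$ is supported under the \emph{wild fibers}, and its length enters the canonical bundle formula of Bombieri and Mumford \cite{BM}. Zimmermann \cite{Zi} determined this torsion for ordinary and multiplicative reduction and began its study for \emph{abelian fibrations}, whose generic fiber is a torsor under an abelian variety. A main reason for such local studies is to control pluricanonical systems. The model result is due to Katsura and Ueno \cite{KU}: whatever the wild fibers are, $|mK_X|$ defines the Iitaka fibration of an elliptic surface of Kodaira dimension one as soon as $m\ge14$.

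The effective Iitaka fibration conjecture \cite{HM} asks for such an $m$ in every dimension. In characteristic zero, bounds in terms of the fiber were obtained by Fujino and Mori \cite{FM} in Kodaira dimension one, by Viehweg and Zhang \cite{VZ} in Kodaira dimension two, and by Birkar and Zhang \cite{BZ} in general. The recent preprint \cite{OA} removes the dependence on the fiber. The method is to replace $X$ by a (generalized) log canonical pair on the base. This fails in characteristic $p$, because a wild fiber may contribute an arbitrarily large coefficient. We know of no published analogue of the theorem of Katsura and Ueno over a base of dimension greater than one. Our main result is:

\begin{thm*}
(See \ref{Thm:Main}) Let $g\ge1$ and $p>2g+1$. Consider the smooth projective varieties $X$ of Kodaira dimension two over algebraically closed fields of characteristic $p$ whose generic Iitaka fiber is birational to a torsor under a $g$-dimensional abelian variety. There is an integer $m(g,p)$ such that $|mK_X|$ defines the Iitaka fibration for all these $X$ and all positive multiples $m$ of $m(g,p)$. Moreover, the numbers $\lim 2h^0(X,mK_X)/m^2$ satisfy the descending chain condition.
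\end{thm*}

No bound on a polarization or on the order of the torsor is imposed. The condition on $p$ only serves to make the monodromy of the abelian variety tame, and smaller $p$ are allowed in the presence of a level structure. We do not treat wild monodromy, and $m(g,p)$ is not explicit.

In Section~\ref{Sec:Basics}, we write the canonical ring of $X$ as the section ring of a divisor $\Xi_Y=K_Y+M_Y+B_Y$ on a surface. The coefficient of a curve $E$ in $B_Y$ is $1-\gamma(E)+w(E)$, where $0<\gamma(E)\le 1$ is a log canonical threshold and $w(E)\ge0$ measures wildness. In Section~\ref{Sec:Wild}, we show that a bound for $w(E)$ gives a bound for its denominator. The residue fields here are imperfect, so we use Kato's conductors for Brauer classes instead of ramification groups. Sections~\ref{Sec:Norms} and~\ref{Sec:Adjunction} provide our substitute for log canonicity:

\begin{thm*}
(See \ref{Thm:Adjunction}) Let $C$ be a curve with $C^2<0$ on a normal proper model $V$ of the base. Let $D_1,\dots,D_r$, with $r\le2$, be further $\QQ$-Cartier prime divisors that meet $C$ in disjoint non-empty sets. Then
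\[
\big(\Xi_V+\gamma(C)C+\textstyle\sum_j\gamma(D_j)D_j\big)\cdot C\ge r-2 .
\]
\end{thm*}

In dimension three, one could deduce this from the existence of minimal models. We instead use Frobenius to read off $\Xi_V$ from the second coefficient of a Hilbert function. Section~\ref{Sec:Bounded} bounds $m$ and the base in terms of the volume, and the last section proves the descending chain condition.

The last two sections follow the strategy of Alexeev \cite{Al} and of Hacon, McKernan and Xu \cite{HMX}. Section~\ref{Sec:Norms} is modeled on the second coefficient of the Hilbert--Kunz function \cite{Ku}. Section~\ref{Sec:Adjunction} combines the optimal extensions of reflexive sheaves of Chen and Sun \cite{CS} with Keel's way of lifting sections \cite{Ke}.

\section{Basics and reduction to the base} \label{Sec:Basics}

We first set up the canonical bundle formula. Then we construct the local models we need and recall the properties of the moduli part.

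\subsection{The canonical bundle formula}

Fix $g\ge1$, a prime $p$ and a prime $\ell\ge3$ different from $p$. Constants may depend on these. Let $k$ be an algebraically closed field of characteristic $p$, which we may assume to be fixed and uncountable. Let $K/k$ be a function field of transcendence degree two, $A$ an abelian variety of dimension $g$ over $K$, and $X_K$ a torsor with class $\xi\in H^1(K,A)$. We \emph{always assume that $K'=K(A[\ell])$ has degree prime to $p$ over $K$}. If $p>2g+1$, this is automatic for $\ell$ a primitive root modulo $p$. By Raynaud's criterion, $A_{K'}$ is semi-stable at every discrete valuation.

Choose a finite morphism $\rho\colon X_K\to A$ which is equivariant for the multiplication by some integer, and let $\LL$ be the pullback of a symmetric ample sheaf. Fix a non-zero $\eta\in\Omega^2_{K/k}$ and a non-zero invariant $g$-form $\omega$ on $X_K$, and put $\Omega=\eta\wedge\omega$.

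By a \emph{divisor} $E$ of $K$ we mean a divisorial valuation $v_E$. Let $G$ run through the divisorial valuations of $K(X_K)$ above $E$, with ramification indices $e(G)$, and set
\[
a(E)=\min_G\frac{\ord_G\Omega}{e(G)},\qquad a^{\log}(E)=\min_G\frac{\ord_G\Omega+1}{e(G)},\qquad \gamma=a^{\log}-a .
\]
The minima are attained on the model of Proposition~\ref{Prop:Models}. If $G$ computes $a(E)$ and $u=e(G)$, then $0<\gamma(E)\le1/u$. As in \cite{FM}, it follows that
\begin{equation}\label{Eq:Gamma}
Na^{\log}(E)\in\ZZ\quad\Longrightarrow\quad\gamma(E)=\frac{i}{Nu}\ \text{ for an integer } 1\le i\le N .
\end{equation}
Let $h(E)$ be the order of $\omega$ on the N\'eron model of $A_{K'}$ at a place above $E$, divided by the ramification index of that place. Its denominator is bounded. We put
\[
w(E)=a^{\log}(E)-\ord_E\eta-1-h(E),\qquad \delta(E)=1-\gamma(E)+w(E).
\]
In a Galois extension of $K$ of degree prime to $p$, the numbers $a^{\log}$, $h$ and $w$ are multiplied by the ramification index. On a normal proper model $Y$ of $K$ we have
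\[
\Xi_Y:=\sum_{E\subset Y}a(E)E=K_Y+M_Y+B_Y,\quad M_Y=\sum h(E)E,\quad B_Y=\sum\delta(E)E .
\]
Let $X$ be a smooth projective variety with function field $K(X_K)$. Then $H^0(X,mK_X)$ consists of the forms $\phi\Omega^m$ with $\phi\in K$ and $v_E(\phi)+ma(E)\ge0$ for all $E$. It suffices to test those $E$ that lie under a prime divisor of $X$. Hence
\begin{equation}\label{Eq:Sections}
H^0(X,mK_X)=H^0(Y,\lfloor m\Xi_Y\rfloor)\quad\text{for all }m\ge 0
\end{equation}
on every sufficiently high smooth projective model $Y$.

\begin{ex}
Let $A$ be constant with a point of order $p$, and let $\xi$ come from the Artin--Schreier extension $x^p-x=\phi$. Take local coordinates $t,u$ with $E=\{t=0\}$. For $\phi=t^{-c}$ and $p\nmid c$, one finds $\gamma=1/p$ and $w=(1-1/p)c$. For $\phi=ut^{-pc}$, one finds $\gamma=1$ and $w=(p-1)c$. In the second case, the fiber over the generic point of $E$ is reduced, but not geometrically reduced.
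\end{ex}

\subsection{Models over discrete valuation rings}

Let $R$ be the valuation ring of $E$, with uniformizer $t$, and put $R_d=R[t^{1/d}]$ for $p\nmid d$. If $A$ is semi-stable over $R$, we write $\cA$ for its semi-abelian model. In this case, we call $G$ \emph{skeletal} if there is a finite extension $\tilde R/R$ which splits $X_K$ and over which all extensions of $G$ are components of the N\'eron model. The components of the closed fiber of the normalization of $\cA$ along $\rho$ are skeletal.

\begin{prop}\label{Prop:Models}
There is a regular projective model $\XX$ of $X_K$ over $R$ whose closed fiber has strict normal crossings, and on which a power of $\LL$ has a globally generated extension. Over each $R_d$, there is such a model dominating $\XX$. If $A$ is semi-stable over $R$, then $G$ computes $a^{\log}(E)$ if and only if it is skeletal.
\end{prop}
\begin{proof}
Over the normalization of $R$ in $K'$, take a Galois-equivariant projective Mumford model of $A$ for the given polarization, see \cite{Kue} and \cite{BS}. Let $\XX'$ be its normalization along $\rho$. We claim that $\XX'$ is log regular with respect to its reduced closed fiber $D'$, and that $\Div\Omega+D'$ is a rational multiple of the closed fiber.

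To check this, replace $K'$ by its completed strict henselization. Write $A^{\mathrm{an}}=\tilde A/\Pi$, where $\Pi$ is a lattice and $\tilde A$ is an extension of an abelian variety $A_0$ with good reduction by a split torus $T$. The image of $\xi$ in $H^2(K',\Pi)=H^1(K',\Pi\otimes\QQ/\ZZ)$ cuts out a finite extension, whose Galois group acts on the skeleton by non-zero translations. These stabilize no cell of the polytopal decomposition. So the normalized base change of $\XX'$ is \'etale (compare \cite{LLR}, Proposition~8.3), and we may assume $X_{K'}^{\mathrm{an}}=\tilde X/\Pi$ for an $\tilde A$-torsor $\tilde X$.

The map $\rho$ induces a finite map from $X_0=\tilde X/T$ to $A_0$. Let $\XX_0$ be the normalization of the abelian scheme along it. The abelian scheme acts on $\XX_0$, transitively on the closed fiber, so both $\XX_0$ and its reduced closed fiber are regular (compare \cite{LLR}, Proposition~8.1). The line bundles defining the $T$-torsor $\tilde X\to X_0$ extend to $\XX_0$, uniquely up to multiples of this irreducible fiber. Therefore, the normalizations of Mumford's charts are relative toric schemes over $\XX_0$, given by rational polytopes. On them, $\Omega$ is the product of a form on $X_0$ without zeros and the invariant form of $T$. This proves the claim.

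Consequently, $a^{\log}$ is computed exactly by the toric valuations of $\XX'$. These are the rational points of the skeleton, that is, the skeletal valuations. The Galois group has order prime to $p$. By Gabber's theorem (\cite{IT}, Theorem~1.1), some equivariant projective modification of $\XX'$ with the same generic fiber has a log regular quotient. A toric resolution \cite{Ni} gives $\XX$. The normalization of $\XX\otimes R_d$ is again log regular and is resolved in the same way.
\end{proof}

In the next lemma and in Section~\ref{Sec:Wild}, we replace $R$ by its strict henselization, which does not change the invariants. Valuations are normalized by $v(t)=1$.

\begin{lem}\label{Lem:Conductor}
If $A$ is semi-stable and $G$ is skeletal, the conductor of $\OO_G\otimes_R\tilde R$ in its normalization $\tilde\OO$ has valuation $w(E)+1-1/e(G)$. In general, $\delta(E)\ge w(E)\ge0$. If $\delta(E)=0$ and $A$ has potentially good reduction, then $K'/K$ is unramified at $E$ and $X_K$ has a point over the strict henselization.
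\end{lem}
\begin{proof}
Scale $\omega$ to be a N\'eron differential. It generates the dualizing module of $\tilde\OO$ over $\tilde R$, and it has valuation $w+1-1/e(G)$ in that of the Gorenstein ring $\OO_G\otimes\tilde R$. This gives the conductor. Applied over $R_d$, it yields $dw+1\ge0$ for all $d$, so $w\ge0$.

If $\delta=0$, then $w=0$ and $\gamma=1$, so some $G$ with $e(G)=1$ computes $a^{\log}$. Its extension to $K'$ is skeletal with trivial conductor, hence smooth, and has the same residue field as $G$. So $G$ is smooth over $R$, and inertia acts trivially on the reduction of $A_{K'}$, hence on $A[\ell]$.
\end{proof}

\subsection{The moduli part}

By Zarhin's trick, $(A\times A^\vee)^4$ is principally polarized. In the semi-stable case, Serre duality gives a perfect pairing
\begin{equation}\label{Eq:Duality}
\textstyle\bigwedge^g\Lie\cA^\vee\times\bigwedge^g(\Lie\cA)^\ast\longrightarrow R .
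\end{equation}
Indeed, the pairing is integral for $A$ and for $A^\vee$, because the Poincar\'e sheaf extends to the product of a regular model of $A$ with $\cA^\vee$. It is perfect for $(A\times A^\vee)^4$ by \cite{FC}, Theorem~VI.1.1.

Let $\mathcal{T}$ be the quotient by $\operatorname{Sp}_{16g}(\ZZ/\ell)$ of a projective toroidal compactification of the moduli space of principally polarized abelian $8g$-folds with level $\ell$, and let $\mathcal{T}\to\mathcal{S}$ be the map to the minimal compactification. Suppose that the moduli map $Y\dashrightarrow\mathcal{T}$ is a morphism. Then the direct factor $A$ extends to a semi-abelian scheme over the normalization of $Y$ in $K'$, and $8M_Y$ is numerically the pullback of the ample Hodge class of $\mathcal{S}$, cf.\ \cite{FC}, Chapters~IV and~V. On higher models, the moduli part is the pullback of $M_Y$. Pushing forward, we see that $M_Y$ is nef on every smooth projective model.

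\section{The wild coefficient} \label{Sec:Wild}

Denote by $X_K^{(n)}$ the torsor with class $p^n\xi$ and by $w_n(E)$ its wild coefficient. If $A$ is semi-stable, the prime-to-$p$ part of $\xi$ is split by a tame extension. So $w$ depends only on the $p$-primary part of $\xi$.

\begin{prop}\label{Prop:Taming}
For every $c$, there is an $n$ such that $w(E)\le c$ implies $w_n(E)=0$.
\end{prop}
\begin{proof}
We may assume that $A$ is semi-stable, $\xi$ is $p$-primary, $\omega$ is a N\'eron differential and $c$ is an integer. Let $G$ be skeletal, and let $\partial_1,\dots,\partial_g$ be a basis of $\Lie\cA$. These derivations preserve $\OO_G$ and form a basis of the derivations of $\tilde\OO$ over $\tilde R$. By Lemma~\ref{Lem:Conductor}, $t^{c+1}\tilde\OO\subset\OO_G\otimes\tilde R$. So every primitive $\OO_G$-linear combination of the $\partial_i$ takes a value of valuation at most $c+1$ on $\OO_G$. Hence there are $z_1,\dots,z_g\in\OO_G$ with $v(\det(\partial_iz_j))\le g(c+1)$. After adding $p$-th powers, their residues are algebraically independent. Then $\OO_G$ lies over the Gauss valuation of $K(z)$, with different of valuation at most $b=(g+1)(c+1)$. In particular, its henselization contains an element $y$ of trace $t^b$.

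Let $\alpha\in\operatorname{Br}(A^\vee)$ be the obstruction to a Poincar\'e sheaf on $X_K\times A^\vee$. It is additive in $\xi$ and vanishes over $K(X_K)$. Let $F$ be the henselization of $K(z)(A^\vee)$ at the generic point of the closed fiber of $\mathbb{A}^g\times\cA^\vee$, and let $F'/F$ be any henselian extension with uniformizer $t$. Hensel's lemma, applied to the norm of $1+t^{j-b}yT$, shows that $1+t^j\OO_{F'}$ consists of norms from an \'etale algebra splitting $\alpha$, provided $j>2b$. For $p^n>2b$ and $x\in\OO_{F'}$, the projection formula therefore gives
\[
\{p^n\alpha,1+tx\}=\{\alpha,1+t^{p^n}x^{p^n}\}=0 .
\]
This says that $p^n\alpha$ has Swan conductor zero, so it is split by an unramified extension of $F$, see \cite{Ka}, Propositions~6.1 and~6.3.

Thus, there is a smooth morphism $U\to\cA^\vee$ with $U(R)\ne\varnothing$ and a Poincar\'e sheaf on $X^{(n)}_K\times U_K$. It extends to $\XX\times U$, where $\XX$ is a regular model of $X^{(n)}_K$. Its derivative at a point of $U(R)$ shows that the image of $H^1(\XX,\OO_\XX)$ contains $\Lie\cA^\vee$. By cup products and \eqref{Eq:Duality}, the form $\omega/t$ is not a section of $\omega_{\XX/R}$. So $X^{(n)}_K$ has $\delta<1$, and $w_n<1$. The same $U$ works over $R_d$ and gives $dw_n<1$ for all $d$.
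\end{proof}

For a component $G$ of the closed fiber of the normalization of $\cA$ along $\rho$, taken over $K'$, let $q(G)$ be the inseparable degree over $k(E)$ of the algebraic closure of $k(E)$ in $k(G)$.

\begin{prop}\label{Prop:Denominator}
For every $n$, there is an $N$ such that $w_n(E)=0$ implies $Nw(E)\in\ZZ$ and $q(G)\le N$.
\end{prop}
\begin{proof}
Again assume that $A$ is semi-stable. We work in the graded fields associated with the valuations. Call a homogeneous element \emph{algebraic} if one of its powers lies in $\gr K$. Let $G'$ be the image of $G$ under the map $X_K\to X_K^{(n)}$, which has degree $p^{2gn}$. It is skeletal.

First, $\gr K$ has no proper purely inseparable extension in $\gr_{G'}$. Otherwise, there are a function $x$ and an $f\in K$ with $v(x^p-f)>v(f)$, such that $f$ is not a $p$-th power in $\gr K$. Pass to $R_d$, with uniformizer $t_d$, and rescale by a $p$-th power so that $f$ has order in $[0,p)$. We may assume $f^{1/p}\in\tilde R$. Then $x-f^{1/p}\in t_d^j\tilde\OO$, where $j\to\infty$ with $d$. As $w_n=0$, Lemma~\ref{Lem:Conductor} gives $x-f^{1/p}\in t_d^{j-1}(\OO_{G'}\otimes\tilde R)$. So $f^{1/p}\in R_d+t_d^{j-1}\tilde R$, which is absurd for large $d$. Hence the algebraic elements of $\gr_{G'}$ have degree in $\ZZ_{(p)}$, and those of degree zero lie in the residue field $\kappa$ of $R$.

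Put $N=(p^{2gn})!$. The norm of an algebraic $x\in\gr_G$ is a power of $x$ up to a root of unity, so $x^N\in\gr_{G'}$. This bounds $q(G)$ and shows $N\deg x\in\ZZ_{(p)}$.

Let $\kappa_1$ be the algebraic closure of $\kappa$ in $k(G)$. Since $[\kappa_1:\kappa_1^p]=p$, the variety $G$ is geometrically reduced over $\kappa_1$. It is therefore a torsor under a semi-abelian variety isogenous to $\cA_{\kappa_1}$, and carries a non-zero invariant absolute top form. Write $\Omega=x\Omega_0$, where $\Omega_0$ has a simple pole along $G$ with this form as its residue. The class of $x$ in $\gr_G$ is invariant under $\cA(R)$, hence algebraic, and has degree $a^{\log}(E)$. So $Nw\in\ZZ_{(p)}$.

Finally, $w\in\ZZ[1/p]$. To see this, take $\xi$ to be $p$-primary and $\deg\rho$ to be a power of $p$. We have $e(G)w\in\ZZ$ for every component $G$, and $\deg\rho$ is an integral combination of the $e(G)$.
\end{proof}

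Together with \eqref{Eq:Gamma}, the two propositions show that \emph{the numbers $\delta(E)$ lie in a fixed set satisfying the descending chain condition}. Moreover, there is a constant $N_0$ such that $N_0h(E)\in\ZZ$ and
\begin{equation}\label{Eq:Rounding}
\lfloor m\delta(E)\rfloor\ge(m-1)\delta(E)\quad\text{whenever }N_0\mid m .
\end{equation}
This is clear for $\delta\ge1$. For $\delta<1$, we have $m\delta\in\frac1u\ZZ$ and $\delta\ge1-\frac1u$, with $u$ as in \eqref{Eq:Gamma}.

\section{Graded norms} \label{Sec:Norms}

In this section, we recover $\delta(E)$ and $w(E)$ from norms on $S_n=H^0(X_K,\LL^n)$. We replace $\LL$ by a suitable power and put $r_n=\dim S_n=n^g(\LL^g)/g!$.

Take as a reference a projective $R$-model $\XX$, Gorenstein in codimension one, with a globally generated extension of $\LL$. A \emph{graded norm} $\nu$ consists of additively written norms on the $S_n$ that satisfy $\nu(ss')\ge\nu(s)+\nu(s')$ and differ by $O(n)$ from the norms given by the lattices $H^0(\XX,\LL^n)$. If it is integer-valued, we identify it with its unit balls $\Lambda_n$ and speak of a \emph{graded lattice}. The \emph{saturation} of $\nu$ is $\bar\nu(s)=\lim\nu(s^j)/j$. Let $\len_n(\nu)$ be the sum of the values of $\nu$ on an orthogonal basis of $H^0(\XX,\LL^n)$. For a lattice, this is the relative length.

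Each $\Lambda_j$ generates an invertible sheaf on a normal model $\XX_j$ dominating $\XX$. We write it as $j\LL_j$, so $\LL_j-\LL$ is a vertical $\QQ$-divisor, and differences such as $\LL_j^{g+1}-\LL^{g+1}$ are well-defined numbers. Here $j$ runs through the powers of $p$. We use Fujita approximation in the form
\begin{equation}\label{Eq:Fujita}
\len_n(\Lambda)=\frac{n^{g+1}}{(g+1)!}\lim_j\big(\LL_j^{g+1}-\LL^{g+1}\big)+o(n^{g+1}).
\end{equation}
It holds on any geometrically reduced projective variety of dimension $g\ge0$, see \cite{BE} and \cite{Re}, Theorem~B. In particular, $\Lambda$ and its saturation have the same leading term $b=\lim\len_n/n^{g+1}$.

Put $c(\XX)=(\Div\omega\cdot\LL^g)/(\LL^g)$, where $\omega$ is viewed as a section of $\omega_{\XX/R}$. We say that $\nu$ has \emph{level at most $c$} if
\[
\len_n(\nu)\ge bn^{g+1}-\tfrac12r_n\big(c-c(\XX)\big)+o(n^g)
\]
as $n$ runs through the powers of $p$, and \emph{level at least $c$} if the opposite inequality holds. By asymptotic Riemann--Roch, this does not depend on the reference.

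Now let $\XX$ be as in Proposition~\ref{Prop:Models}. Suppose that $\Lambda_n$ is defined by conditions $v_x(s)+n\varphi(x)\ge0$, where $x$ runs through a subset $I$ of the Berkovich space of $X_K$. The unit balls of saturated norms are of this form, by Berkovich's maximum principle. For a vector bundle $\FF$ on $\XX$, the same conditions define lattices $\Lambda_n(\FF)$ in $H^0(X_K,\FF\otimes\LL^n)$. Let $\len_n(\FF)$ be their length relative to $H^0(\XX,\FF\otimes\LL^n)$.

\begin{lem}\label{Lem:Linear}
We have
\[
\len_n(\FF)=\operatorname{rk}(\FF)\len_n(\Lambda)+\frac{n^g}{g!}\lim_j\,c_1(\FF)\cdot(\LL_j^g-\LL^g)+o(n^g).
\]
\end{lem}
\begin{proof}
It suffices to compare source and target of a very general map $\psi\colon\FF'\to\FF$ in two cases: $\psi$ is the multiplication by a section of a very ample sheaf, or $\FF'$ is trivial of the same rank as $\FF$ and $\FF$ is sufficiently positive. In both cases, the cokernel $\mathscr{Q}$ has some rank $r$ on a divisor $H$ with geometrically reduced generic fiber, and $c_1(\FF)-c_1(\FF')=rH$.

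Countably many points of $I$ define all the lattices $\Lambda_n(\FF')$. We may assume that $H$ contains neither their centers nor the centers of the vertical components of the $\XX_j$. Then $\Lambda_n(\FF')=\psi^{-1}\Lambda_n(\FF)$, and likewise for the reference lattices. So $\len_n(\FF)-\len_n(\FF')$ is the relative length of the images in $H^0(H_K,\mathscr{Q}\otimes\LL^n)$.

For large $i$, there are maps $(\LL^{-i})^{\oplus r}\to\FF\to(\LL^i)^{\oplus r}$ on $X_K$ that induce generic isomorphisms $(\LL^{-i}|_H)^{\oplus r}\to\mathscr{Q}\to(\LL^i|_H)^{\oplus r}$. They respect all lattices up to a fixed power of $t$. On global sections over $H_K$, their kernels and cokernels have dimension $O(n^{g-2})$. Up to $O(n^{g-1})$, our length thus lies between $r\len_{n-i}(\Lambda|_H)$ and $r\len_{n+i}(\Lambda|_H)$, where $\Lambda|_H$ is the restricted graded lattice. Now apply \eqref{Eq:Fujita} on $H$.
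\end{proof}

\begin{prop}\label{Prop:Level}
There is a graded lattice of level at most $\delta(E)+h(E)$ and a graded norm of level at most $w(E)+h(E)$. Every saturated graded norm has level at least $w(E)+h(E)$.
\end{prop}
\begin{proof}
Let $F$ be the absolute Frobenius of $\XX$. The bundle $F_\ast\OO_\XX$ has rank $p^{g+2}$ and first Chern class $\frac12p^{g+1}(p-1)K_\XX$ up to torsion, see \cite{Ku}. For $\Lambda$ as above, we have $\Lambda_n(F_\ast\OO_\XX)\subset F_\ast\Lambda_{pn}$, with equality for the reference lattices. Since $F_\ast$ multiplies lengths by $[k(E):k(E)^p]=p$, Lemma~\ref{Lem:Linear} gives
\begin{equation}\label{Eq:Frobenius}
\len_{pn}(\Lambda)-p^{g+1}\len_n(\Lambda)\ge\tfrac12p^g(p-1)r_n\big(c_\Lambda-c(\XX)\big)+o(n^g),
\end{equation}
where $c_\Lambda=\lim_j(\Div\omega\cdot\LL_j^g)/(\LL^g)$. Divide by $(pn)^{g+1}$ and sum over $n,pn,p^2n,\dots$. This shows that $\Lambda$ has level at least $c_\Lambda$. Moreover, $c_\Lambda\ge\delta+h$, because $\LL_j$ is nef and $\Div\omega$ is at least $\delta+h$ times the closed fiber.

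Now let $\varphi=0$, and let $I$ be a non-empty set of components $G$ of the closed fiber with the same ratio $c=\ord_G(\omega)/e(G)$. The resulting lattices satisfy the required linear bound by Izumi's inequality. Here $\Lambda_n(F_\ast\OO_\XX)=F_\ast\Lambda_{pn}$, so \eqref{Eq:Frobenius} is an equality. For any other component $G'$, we have $\Lambda_n(\OO(G'))=\Lambda_n$, and Lemma~\ref{Lem:Linear} yields $\lim_jG'\cdot\LL_j^g=0$. So the level is exactly $c$. This proves the first assertion.

For the others, extend a saturated norm $\nu$ to $R_d$. It remains saturated, as $p\nmid d$. The length of its unit ball lies between $d\len_n(\nu)-r_n$ and $d\len_n(\nu)$, and $\delta+h$ is replaced by a number between $d(w+h)$ and $d(w+h)+1$. So $\nu$ has level at least $w+h-2/d$. If $\nu$ is given by a component of $\XX$ computing $a^{\log}(E)$, the preceding paragraph shows that its level is at most $w+h+1/d$. Let $d\to\infty$.
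\end{proof}

\section{Adjunction on the base} \label{Sec:Adjunction}

In the next theorem, $V$ may be a normal proper algebraic space, so that every negative definite configuration of curves can be contracted \cite{Ar}. Intersection numbers are Mumford's.

\begin{thm}\label{Thm:Adjunction}
Let $V$ be a normal proper model of $K$ and $C\subset V$ a curve with $C^2<0$. Let $D_1,\dots,D_r$, with $r\le2$, be further $\QQ$-Cartier prime divisors that meet $C$ in disjoint non-empty sets. Then
\[
\big(\Xi_V+\gamma(C)C+\textstyle\sum_j\gamma(D_j)D_j\big)\cdot C\ge r-2 .
\]
\end{thm}
\begin{proof}
Contract $C$, and let $W$ be the base change of $V$ to the henselization at the image point. By adding smooth germs in $W$ transversal to $C$ at general points, with $\gamma=1$, we may assume $r=2$. Put $D=C+D_1+D_2$ and denote the divisor in the statement by $L$. We must show $L\cdot C\ge0$.

\emph{Choice of norms.} Take a normal projective model of $X_K$, equidimensional over a resolution of $V$, on which $\LL$ is relatively ample. It gives a reference lattice of some level $c(E)$ at each curve $E\subset V$, and thus reflexive sheaves $\VV^0_n$. Riemann--Roch over general ample curves of the resolution shows
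\begin{equation}\label{Eq:Reference}
c_1(\VV_n^0)\cdot C=b_0n^{g+1}-\tfrac12r_n\textstyle\sum_Ec(E)\,E\cdot C+O(n^{g-1}).
\end{equation}
We have $c(E)=\delta(E)+h(E)$ for almost all $E$. At the remaining curves outside $D$, replace the reference by a graded lattice of level at most $\delta+h$. At $D_1$ and $D_2$, take graded norms $\nu_1,\nu_2$ of level at most $w+h$. The unit balls define reflexive sheaves on $W\smallsetminus C$. Their global sections generate lattices $\Lambda_n$ at the generic point of $C$.

These sections have poles of order $O(n)$. Indeed, restricting the leading term of such a section to the components of the model over the exceptional curves shows that its exceptional polar divisor has degree at least $-O(n)$ on each of these curves, and they form a negative definite configuration. So $\Lambda$ is a graded lattice. Let $\nu_0$ be its saturation.

For $\Theta=\theta_0C+\theta_1D_1+\theta_2D_2$ with real coefficients, let $\VV_n(\Theta)$ be the reflexive sheaf defined by $\nu_j\ge-\theta_j$ along $D$ and by the chosen lattices elsewhere. For small $\epsilon>0$, depending on $n$ and $\theta_0$, the quotient $\gr_n(\Theta)=\VV_n(\Theta)/\VV_n(\Theta-\epsilon C)$ is a torsion-free sheaf on $C$, independent of $\epsilon$. Let $c_n$ be the $\RR$-divisor class obtained by adding to $c_1(\VV_n^0)$ the lengths $\len_n$ of all chosen norms as coefficients. The norm $\nu_0$ has level at least $w(C)+h(C)$, and $C^2<0$. So \eqref{Eq:Reference} gives
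\begin{equation}\label{Eq:Lower}
c_n\cdot C\ge bn^{g+1}-\tfrac12r_n(L-K_V-D)\cdot C+o(n^g)
\end{equation}
for powers $n$ of $p$, where $b=\lim c_n\cdot C/n^{g+1}$. With $\Lambda$ in place of $\nu_0$, the sheaves are generated by global sections at the generic point of $C$, so their determinants have non-negative degree on $C$. As the leading terms agree, $b\ge0$.

\emph{Claim: $H^0(\gr_n(\Theta))=0$ if $\Theta\cdot C<0$.} Suppose there is a non-zero section, with local lifts $s_i$. Put $\Theta'=\Theta-\frac\epsilon2C$. After increasing $\theta_1$, we may assume $\Theta\cdot C<0<\Theta'\cdot C$. Let $Q$ be a large power of $p$. By the definition of $\nu_0$, the cocycle $(s_i-s_j)^Q$ takes values in the subsheaf $\VV'\subset\VV_{Qn}(Q\Theta')$ whose lattice at $C$ is $t^{-\lfloor Q\theta_0'\rfloor}\Lambda_{Qn}$.

Global sections on $W\smallsetminus C$ give a map from a sum of copies of $\OO_W(\lfloor Q\Theta'\rfloor)$ to $\VV'$ that is surjective at the generic point of $C$. Its cokernel has affine support. Since $\Theta'\cdot C>0$, Fujita vanishing on a resolution gives $H^1(W,\OO_W(\lfloor Q\Theta'\rfloor))=0$. As $H^2$ vanishes on $W$, we get $H^1(W,\VV')=0$. So the $s_i^Q$ can be corrected to a global section $s$ of $\VV_{Qn}(Q\Theta)$ with $\nu_0(s)=-Q\theta_0$.

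Since $-\Theta$ is positive on $C$, for large $j$ there is a rational function $\phi$ on $W$ with $\Div\phi\ge jQ\Theta$ outside $C$ and $v_C(\phi)<jQ\theta_0$. Then $\phi s^j$ lies in $\Lambda_{jQn}$, but $\nu_0(\phi s^j)<0$. This proves the claim.

\emph{Averaging.} Fix $n$, let $\varrho(\theta_0)$ be the rank of $\gr_n(\Theta)$, and put
\[
u(\Theta)=\chi(\gr_n(\Theta))-\varrho(\theta_0)\,\Theta\cdot C .
\]
For fixed $\theta_0$, this is the sum of a periodic function of $\theta_1$ and a periodic function of $\theta_2$, by the hypothesis on $D_1$ and $D_2$. Its mean $\bar u(\theta_0)$ can therefore be computed on any line on which $\Theta\cdot C$ is constant. Taking this constant negative and close to zero, the claim gives $\bar u(\theta_0)\le0$.

On the other hand, for a reflexive sheaf $\VV$ of rank $r_n$ and integers $J\to\infty$,
\[
\chi\big(\VV(JC)/\VV\big)=\tfrac12r_nJ^2C^2+J\big(c_1(\VV)-\tfrac12r_nK_V\big)\cdot C+O(1).
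\]
This is Riemann--Roch on a resolution. The error is bounded because the rounded pullbacks of $JC$ have bounded degrees on the exceptional curves. Apply it to $\VV=\VV_n(\theta_1D_1+\theta_2D_2)$ and average over $\theta_1,\theta_2$. A norm with values $y_i$ on an orthogonal basis has balls of length $\sum_i\lfloor y_i+\theta\rfloor$, so each component of $D$ contributes a mean rounding error $-r_n/2$. We obtain
\[
0\ge\sum_{0<\theta_0\le J}\bar u(\theta_0)=J\big(c_n-\tfrac12r_n(K_V+D)\big)\cdot C+O(1).
\]
Thus $c_n\cdot C\le\frac12r_n(K_V+D)\cdot C$. Comparing with \eqref{Eq:Lower} gives $L\cdot C\ge0$.
\end{proof}

We will also need an inequality that grows with the number of branches. Call $(Y,D)$ \emph{prepared} if $Y$ is a smooth projective model, $Y\to\mathcal{T}$ is a morphism, and $D$ is a strict normal crossings divisor containing the support of $B_Y$ and the preimage of the boundary of $\mathcal{T}$. We then put
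\[
\Xi_Y^{\log}=\Xi_Y+\sum_{E\subset D}\gamma(E)E=K_Y+D+M_Y+W_Y,\qquad W_Y=\sum_{E\subset D}w(E)E .
\]

\begin{prop}\label{Prop:Branches}
Let $(Y,D)$ be prepared, and let $C\subset D$ meet the other components in $r\ge2$ points. If $q(G)\le N$ for the components $G$ above $C$, then $\Xi^{\log}_Y\cdot C\ge(r-2)/N$.
\end{prop}
\begin{proof}
Let $\cA$ be the semi-abelian scheme over the normalization of $Y$ in $K'$, and let $U$ be its normalization along $\rho$. Then $f\colon U\to Y$ is equidimensional and $\cA$ acts on $U$. By Proposition~\ref{Prop:Models} and Lemma~\ref{Lem:Conductor}, we have $\Div\Omega+f^{-1}(D)_{\mathrm{red}}=f^\ast\Xi^{\log}_Y$.

Let $G$ be the normalization of a component above $C$, and let $C_1$ be the normalization of $C$ in $k(G)$. The map $G\to\cA\times C_1$ is finite and surjective. Adjunction (\cite{Ko}, Section~4.1) gives $K_G+\Delta\sim_\QQ f^\ast\Xi^{\log}_Y|_G$ with $\Delta\ge0$. Over each of the $r$ points, another boundary component passes through every component of the fiber of $G$, so $\Delta$ has coefficients at least one there.

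The equivalence is given by the residue of a form $\phi\Omega^m$, $\phi\in K$, which is invariant. As before, $G$ is generically a torsor under a semi-abelian variety $A_1$ isogenous to $\cA_{k(C_1)}$. So the residue is $\psi(\eta_1\wedge\omega_1)^m$, with a function $\psi$ and a $1$-form $\eta_1$ on $C_1$, and an invariant form $\omega_1$. Let $\Phi$ be a component of multiplicity $e$ over a point $y\in C_1$. The conductor argument of Lemma~\ref{Lem:Conductor} gives
\[
\big(\ord_\Phi(\eta_1\wedge\omega_1)+1\big)/e\ge\ord_y\eta_1+1+h_y,
\]
where $h_y$ is the order of $\omega_1$ on the semi-abelian model of $A_1$. We have $\sum h_y\ge0$ by \cite{FC}, Proposition~V.2.2. Summing over $y$, the degree of $\Xi^{\log}_Y$ on $C_1$ is at least $\deg K_{C_1}+r_1$, where $r_1$ is the number of points above the given $r$ points. By the Hurwitz formula, this is at least $r-2$ times the separable degree of $C_1\to C$.
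\end{proof}

\section{Bounds in terms of the volume} \label{Sec:Bounded}

From now on, $K(X_K)$ is the function field of a smooth projective variety $X$ of Kodaira dimension two. On a model $Y$ satisfying \eqref{Eq:Sections}, let $\Xi_Y=P+\Sigma$ be the Zariski decomposition. The \emph{Iitaka volume} of $X$ is $v=P^2>0$.

We record a standard fact. Contract $(-1)$-curves in the negative part until none is left, arriving at a smooth surface $Y_0$. Then
\begin{equation}\label{Eq:Negativity}
B_{Y_0}\ge\Sigma_{Y_0}.
\end{equation}
Indeed, $B_{Y_0}-\Sigma_{Y_0}=P-K_{Y_0}-M_{Y_0}$ has non-positive degree on each component of $\Sigma_{Y_0}$, so the negativity lemma applies.

\begin{prop}\label{Prop:Birational}
There is a constant $c>0$ such that the quotients of sections of $mK_X$ generate $K$ whenever $N_0\mid m$ and $(m-1)\,c\sqrt{\min(v,1)}>6$.
\end{prop}
\begin{proof}
We first show that, for small $c$, the Seshadri constant of $P$ at a very general point $x$ is at least $c\sqrt{\min(v,1)}$. We work on $Y_0$. Suppose that a curve $C$ of multiplicity $j$ at $x$ violates this. Then $0\le C^2\le c^2j^2$ by the Hodge index theorem, and $K_{Y_0}\cdot C\le P\cdot C\le cj$ by \eqref{Eq:Negativity}. The genus formula gives $j(j-1)\le2+cj+c^2j^2$. For $c\le1/10$, it follows that
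\[
j\le2,\qquad C^2=0,\qquad K_{Y_0}\cdot C\ge-2,\qquad P\cdot C\le2c,\qquad(P\cdot C)^2\le4c^2v .
\]
By the descending chain condition for $\delta$, there is a constant $\epsilon>0$ below both the positive number $\Xi_{Y_0}\cdot C$ and all positive $\delta(E)$.

Let $E$ be a component of $\Sigma_{Y_0}$ that meets $C$, with coefficient $s$. Let $V$ be obtained by contracting all the other components. Theorem~\ref{Thm:Adjunction} gives $s|E_V^2|\le2$. The Hodge index theorem for $P$ and $C_V+E_V/|E_V^2|$ gives $1/|E_V^2|\le4c^2$. So $s\le8c^2$, while $\delta(E)\ge\epsilon$ by \eqref{Eq:Negativity}. Hence
\[
P\cdot C\ge\Xi_{Y_0}\cdot C-\frac{8c^2}{\epsilon}B_{Y_0}\cdot C\ge\Xi_{Y_0}\cdot C-\frac{8c^2}{\epsilon}(\Xi_{Y_0}\cdot C+2).
\]
For small $c$, this exceeds $2c$, a contradiction.

We conclude as in \cite{MS}. By \eqref{Eq:Rounding}, the integral divisor $L=\lfloor m\Xi_Y\rfloor-K_Y$ is at least $(m-1)P+M_Y$. Blow up two very general points $x,x'$, with exceptional curves $F,F'$. We can write $L=H+Z$, where $Z$ is an effective $\ZZ[1/p]$-divisor avoiding $x,x'$ and $H-3F-3F'$ is ample. For a large power $Q$ of $p$, Serre vanishing shows that the sections of $K_Y+QL$ take arbitrary values modulo $\mm_x^{3Q}\cap\mm_{x'}^{3Q}$. This ideal lies in the $Q$-th Frobenius power of $\mm_x^2\cap\mm_{x'}^2$. The trace of Frobenius is surjective, so the sections of $K_Y+L$ take arbitrary values modulo $\mm_x^2\cap\mm_{x'}^2$. They define a birational map.
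\end{proof}

\begin{prop}\label{Prop:Bounded}
If $v$ is bounded above, there is a prepared pair $(Z,D)$ which, together with $Z\to\mathcal{T}$, lies in a bounded family, and such that the coefficients of $B_Z$ are bounded.
\end{prop}
\begin{proof}
Choose $m$ as in Proposition~\ref{Prop:Birational} with $m^2v$ bounded. On a high model $Y$, the moving part $H$ of $\lfloor m\Xi_Y\rfloor$ defines a birational morphism, and $H^2\le m^2v$. Let $\Xi_Y+2H=P'+\Sigma'$ be the Zariski decomposition. For a component $E$ of $\Sigma'$, contract all the others. Theorem~\ref{Thm:Adjunction} gives
\[
0>(\Xi_V+2H_V)\cdot E_V\ge-2+2H\cdot E,
\]
so $H\cdot E=0$. As $P'\ge P+2H$, we get $\Xi_Y\cdot H\le P'\cdot H\le P'^2\le(2m+1)^2v$. Since $K_Y\cdot H\ge-2-H^2$, the numbers $B_Y\cdot H$ and $M_Y\cdot H$ are bounded. So is $M_Y^2$, by the Hodge index theorem.

Therefore, the image $Z_0$ of $Y$ under $|H|$, the one-dimensional part of the image of $B_Y$, and the graph of $Z_0\dashrightarrow\mathcal{S}$ have bounded degree. By resolution of surfaces and noetherian induction, we obtain prepared pairs $(Z,D)$ over $Z_0$ in a bounded family, where $D$ contains the exceptional curves of $Z\to Z_0$. The coefficients of the other curves in $B_Z$ are at most $B_Y\cdot H$. For exceptional $E$, Theorem~\ref{Thm:Adjunction} gives $\Xi_Z\cdot E\ge-2$. As these curves have a bounded negative definite intersection matrix, their coefficients are bounded as well.
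\end{proof}

\section{The descending chain condition} \label{Sec:DCC}

The volume is not determined on $Z$, because infinitely near divisors impose further conditions. We show that, in the limit, finitely many of them suffice.

\subsection{Blowing up the boundary}

Let $(Z,D)$ be as in Proposition~\ref{Prop:Bounded}. Let $Y\to Z$ be a sequence of blow-ups of points over $D$, and let $D_Y$ be the reduced preimage of $D$. Then $(Y,D_Y)$ is prepared. A point of $D_Y$ is called \emph{free} if it lies on one component, and a \emph{node} otherwise. For a divisor $E$ centered at such a point, put
\[
x_Y(E)=a^{\log}(E)-v_E(\Xi^{\log}_Y),\qquad\lambda_Y(E)=\gamma(E)-x_Y(E)=v_E(\Xi_Y^{\log})-a(E).
\]
If $\operatorname{ld}(E)$ denotes the log discrepancy with respect to $(Y,D_Y)$, then
\begin{equation}\label{Eq:Excess}
x_Y(E)=\operatorname{ld}(E)+w(E)-v_E(W_Y).
\end{equation}
Let $E_y$ be the exceptional curve of a point $y$ lying on $r$ components. Theorem~\ref{Thm:Adjunction} gives $x_Y(E_y)\le2-r$, that is,
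\begin{equation}\label{Eq:Monotone}
w(E_y)\le v_{E_y}(W_Y).
\end{equation}
By Lemma~\ref{Lem:Conductor}, our pairs are also prepared for $X_K^{(n)}$. By Proposition~\ref{Prop:Taming}, $w_n$ vanishes on the components of $D$ for some bounded $n$. By \eqref{Eq:Monotone} for $X_K^{(n)}$, it then vanishes on all divisors over $D$. So Proposition~\ref{Prop:Denominator} gives a bounded $N$ such that $Nw$, $Na^{\log}$ and $Nx_Y$ are integers, and $q\le N$, on \emph{all} divisors over $D$.

For a node $y$, put $\mu(y)=-x_Y(E_y)\ge0$. We call a node \emph{quiet} if $\mu(y)=0$, and a free point \emph{quiet} if $\lambda_Y(E)\le0$ for all $E$ over it.

\begin{lem}\label{Lem:Nodes}
If $y_1,y_2,\dots$ are successive infinitely near nodes on the exceptional curve of a node $y$, then $\sum\mu(y_j)\le\mu(y)$. Over a quiet node, all nodes are quiet, monomial divisors have $x_Y=0$, and all other divisors have $\lambda_Y\le0$.
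\end{lem}
\begin{proof}
The inequality is Theorem~\ref{Thm:Adjunction} for $E_y$ and its two neighbors. It implies the next two assertions. Any other divisor $E$ lies over a free point of an exceptional monomial curve $C$. Extract $E$ alone from a toric blow-up containing $C$. Theorem~\ref{Thm:Adjunction} for $C$ and its two toric neighbors gives $-\lambda_Y(E)\,E\cdot C\ge0$.
\end{proof}

For a free point $y\in C$, let $E_1=E_y$, and let $E_{j+1}$ be the exceptional curve of the node $C\cap E_j$. The numbers $x_Y(E_j)\in\frac1N\ZZ$ do not increase. They are at least $-2-\Xi^{\log}_Y\cdot C$, by Theorem~\ref{Thm:Adjunction} for $C$ and large $j$. Denote their final value by $\sigma(y)$. Models extracting a given set of divisors from $Y$ are $\QQ$-factorial, as they have rational singularities. We write $(E\cdot C)$ for the intersection number on the model extracting only $E$. It lies in $(0,1]$.

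\begin{lem}\label{Lem:Free}
Let $y$ be a free point of a component $C\subset D_Y$.
\begin{enumerate}
\item For every $E$ over $y$, we have $x_Y(E)(E\cdot C)\ge\sigma(y)$.
\item If $y'$ is a free point of a curve $C'$ over $y$ on a higher model, then $v_{C'}(C)\,\sigma(y')\ge\sigma(y)$.
\item If $y$ is not quiet, then $w(E_y)\le w(C)-1/N$.
\item The number of free points of $C$ that are not quiet is bounded in terms of $N$, $C^2$ and $\Xi^{\log}_Y\cdot C$.
\end{enumerate}
\end{lem}
\begin{proof}
On a model extracting some divisors $F$, put $L=\Xi^{\log}_Y+\sum x_Y(F)F$. By Theorem~\ref{Thm:Adjunction}, $L\cdot F\ge0$ whenever $F$ has two neighbors at distinct points. Let $j$ be large.

(i) Extract $E$ and $E_j$, giving a chain $C,E_j,E$. Since $L\cdot E_j\ge0$, the divisor $L$ is at most the pullback of its image under the contraction of $E_j$. Intersecting with $C$ gives the assertion.

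(ii) Let $E_j'$ be the curves attached to $y'$, and extract the chain $C,E_j,C',E_j'$. Write $x=x_Y$ and $b(F)=v_F(C)$, with $x(C)=0$. The pullback of $C$ has degree zero on $F=E_j$ and on $F=C'$, so for these two curves
\[
0\le b(F)\,L\cdot F=\sum_{F'\neq F}\big(b(F)x(F')-x(F)b(F')\big)F\cdot F' .
\]
Add the two inequalities. The terms for the pair $E_j,C'$ cancel, and what remains is $-\sigma(y)+b(C')\sigma(y')\ge0$.

(iii) Otherwise $x_Y(E_1)=1$. After blowing up the node $C\cap E_1$, Theorem~\ref{Thm:Adjunction} for $E_1$ and its single neighbor shows that this node is quiet. So $\sigma(y)=1$, and (i) gives $x_Y\ge1\ge\gamma$ over $y$.

(iv) Suppose that $r\ge2$ points have $\sigma\le0$. Blow up to $E_j$ over each of them. Proposition~\ref{Prop:Branches} gives $\Xi^{\log}_Y\cdot C\ge(r-2)/N$.

Next, suppose that $r$ points with $\sigma>0$ are not quiet, and choose $E$ with $\lambda_Y(E)>0$ over each. By (i), we have $1/N\le x_Y(E)<\gamma(E)\le1$ and $(E\cdot C)\ge1/N$. So \eqref{Eq:Gamma} gives $\lambda_Y(E)\ge1/N^2$. Extract these $r$ divisors. If $r>NC^2$, the curve $C$ becomes negative, and Theorem~\ref{Thm:Adjunction} gives $\Xi^{\log}_Y\cdot C-r/N^3\ge-2$.
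\end{proof}

\subsection{Passing to the limit}

Let $X_i$ be a sequence of our varieties with bounded volumes $v_i$, and choose $(Z_i,D_i)$ as above. Fix a non-principal ultrafilter. Limits and the words ``almost all'' refer to it, and we drop the index $i$. A \emph{bounded model} is a sequence $\pi\colon Y\to Z$ as above with a bounded number of blow-ups. A sequence of divisors is \emph{bounded} if it appears in the boundary of a bounded model. On a bounded model, the intersection numbers of $K_Y$, $M_Y$ and the boundary components are bounded, and so is $w$, by \eqref{Eq:Monotone}.

We say that a bounded model $Y'$ \emph{controls} a sequence of sets of divisors if, for every $\epsilon>0$ and almost all $i$, all $\phi\in K^\times\otimes\QQ$ and all $E$ in the set satisfy
\[
\Div\phi+\Xi_{Y'}\ge\epsilon\pi^\ast D\quad\Longrightarrow\quad v_E(\phi)+a(E)\ge0 .
\]
Finite unions of controlled sets are controlled, by passing to a common model.

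\begin{prop}\label{Prop:Control}
Some bounded model controls all divisors.
\end{prop}
\begin{proof}
Suppose that $Y'$ dominates $Y$ and that $\phi$ satisfies the hypothesis above. Then $\Delta=\Div\phi+\Xi^{\log}_Y-\epsilon\pi^\ast D$ is effective on $Y$, and
\begin{equation}\label{Eq:Test}
v_E(\phi)+a(E)=v_E(\Delta)+\epsilon v_E(D)-\lambda_Y(E).
\end{equation}
Moreover, $v_E(\Delta)\ge\lambda_Y(E)$ if $E$ is a curve on $Y'$. So $Y$ controls its own curves and all divisors over its quiet free points. It also controls the divisors centered outside $D_Y$, since $\delta\ge0$. By Lemma~\ref{Lem:Free}~(iv), only a bounded number of points remains.

If the assertion fails, we therefore find an infinite chain $y_0,y_1,\dots$ of infinitely near points, each on the exceptional curve of its predecessor, such that the divisors over $y_j$ are not controlled for any $j$. No free point of the chain is quiet. By Lemma~\ref{Lem:Free}~(iii) and $w\ge0$, the chain contains infinitely many nodes.

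\emph{Step 1: for some $y=y_l\in Y$, we have $x_Y\ge0$ over $y$.} Suppose first that the chain contains infinitely many free points. Then the factors $v_{C'}(C)$ in Lemma~\ref{Lem:Free}~(ii) tend to infinity. So $\sigma(y_l)>-1/N$ for some free $y_l$, hence $\sigma(y_l)\ge0$, and Lemma~\ref{Lem:Free}~(i) applies.

Otherwise, the $y_j$ are eventually nodes, and $\mu(y_j)$ is eventually constant by Lemma~\ref{Lem:Nodes}. If this constant were positive, the same lemma would show that $y_{j+2}$ never lies on $E_{y_j}$ for large $j$. The chain would then stay on a fixed curve, on which the degree of $\Xi^{\log}$ tends to $-\infty$. This contradicts Theorem~\ref{Thm:Adjunction}. So the nodes are eventually quiet, and Lemma~\ref{Lem:Nodes} applies.

\emph{Step 2: failures occur at bounded divisors.} Fix $j\ge l$ and a bounded model $Y'$ over $Y$. Since $Y'$ does not control the divisors over $y_j$, there are $\epsilon$, $\Delta$ and $E$ over $y_j$ for which \eqref{Eq:Test} is negative. As $\lambda_Y\le1$ by Step~1, we get $v_E(D)<1/\epsilon$ and $x_Y(E)<1$. By \eqref{Eq:Excess}, the discrepancy of $E$ over the smooth surface $Y$ is bounded, and hence so is the number of blow-ups needed to reach $E$. Thus
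\begin{equation}\label{Eq:Failure}
E\text{ is bounded}\quad\text{and}\quad\lim\lambda_Y(E)>\lim v_E(\Delta)\ge0 .
\end{equation}

\emph{Step 3: the chain eventually stays on a fixed curve.} By Step~2, there is a bounded $E_0$ over $y$ with $\lim\lambda_Y(E_0)>0$. Let $Y'$ contain $E_0$. Then every $\Delta$ has multiplicity at least some fixed $c>0$ at $y$. If the chain leaves every boundary curve, infinitely many $y_j$ are nodes of two curves lying over $y$. So the minimum of $v_E(\mm_y)$, for $E$ over $y_j$, tends to infinity. For large $j$ we get $v_E(\Delta)\ge1$, contradicting \eqref{Eq:Failure}.

\emph{Step 4.} We may now assume that $y$ is a quiet node $C\cap C'$ and that the chain stays on $C$. By \eqref{Eq:Gamma}, the numbers $\lim\gamma(E)/v_E(C')$, for bounded monomial $E$ over $y$, satisfy the ascending chain condition. Let $E_0$ attain their maximum, and let $Y'$ contain $E_0$. Choose $j$ so large that $v_E(C)/v_E(C')\ge v_{E_0}(C)/v_{E_0}(C')$ for all $E$ over $y_j$. By Lemma~\ref{Lem:Nodes}, the divisor $E$ in \eqref{Eq:Failure} is monomial, with $\lambda_Y(E)=\gamma(E)$. Monomial valuations increase with their weights, so
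\[
\lim\frac{\gamma(E)}{v_E(C')}>\lim\frac{v_E(\Delta)}{v_E(C')}\ge\lim\frac{v_{E_0}(\Delta)}{v_{E_0}(C')}\ge\lim\frac{\gamma(E_0)}{v_{E_0}(C')}.
\]
This contradicts the choice of $E_0$.
\end{proof}

\begin{thm}\label{Thm:Main}
Fix $g$, $p$ and a prime $\ell\ge3$ different from $p$. Consider the smooth projective varieties $X$ of Kodaira dimension two in characteristic $p$ whose generic Iitaka fiber is birational to a torsor under a $g$-dimensional abelian variety $A/K$ with $p\nmid[K(A[\ell]):K]$. Their Iitaka volumes satisfy the descending chain condition. There is an $m_0$ such that $|mK_X|$ defines the Iitaka fibration for all these $X$ and all positive multiples $m$ of $m_0$. If $p>2g+1$, the condition on $A$ may be omitted.
\end{thm}
\begin{proof}
Suppose that $v_1>v_2>\cdots$. Let $Y$ be as in Proposition~\ref{Prop:Control}. Define $\Xi^\infty$ by replacing each coefficient of $B_Y$ by its limit. These limits are rational by \eqref{Eq:Gamma}, and $\Xi_Y\le\Xi^\infty$ for almost all $i$ by the descending chain condition for $\delta$. So for every $\epsilon>0$ and almost all $i$,
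\[
\vol(\Xi^\infty-2\epsilon\pi^\ast D)\le\vol(\Xi_Y-\epsilon\pi^\ast D)\le v_i\le\vol(\Xi^\infty).
\]
Let $\Xi^\infty=P+\Sigma$ be the Zariski decomposition. The Picard number of $Y$ is bounded, and hence so is the number of components of $\Sigma$. By the argument for \eqref{Eq:Negativity}, those outside $D_Y$ are contracted by a morphism to a smooth surface. So all of them have bounded self-intersection, and their intersection matrix has bounded determinant. Therefore $P$ has bounded denominators.

Let $H$ be the pullback of a bounded very ample divisor on $Z$ with $H\ge\pi^\ast D$. Then $P\cdot H\le\Xi^\infty\cdot H$ is bounded, and so is $P^2$. Hence $P^2$ takes one value $v_\infty$ for almost all $i$. From $\vol(P-2\epsilon H)\ge P^2-4\epsilon P\cdot H$, we get $\lim v_i=v_\infty$. But $v_i\le v_\infty$ for almost all $i$, which is impossible for a strictly decreasing sequence.

In particular, the volumes have a positive minimum, and Proposition~\ref{Prop:Birational} provides $m_0$. For $p>2g+1$, take $\ell$ to be a primitive root modulo $p$, so that $p$ does not divide the order of $\operatorname{GL}_{2g}(\mathbb{F}_\ell)$.
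\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} V.~Alexeev, \emph{Boundedness and $K^2$ for log surfaces}, Internat. J. Math. 5 (1994).

\bibitem{Ar} M.~Artin, \emph{Algebraization of formal moduli II}, Ann. of Math. 91 (1970).

\bibitem{BS} A.~Bellardini, A.~Smeets, \emph{Logarithmic good reduction of abelian varieties}, Math. Ann. 369 (2017).

\bibitem{BZ} C.~Birkar, D.-Q.~Zhang, \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. IH\'ES 123 (2016).

\bibitem{BM} E.~Bombieri, D.~Mumford, \emph{Enriques' classification of surfaces in char.\ $p$, II}, in: Complex analysis and algebraic geometry, 1977.

\bibitem{BE} S.~Boucksom, D.~Eriksson, \emph{Spaces of norms, determinant of cohomology and Fekete points in non-Archimedean geometry}, Adv. Math. 378 (2021).

\bibitem{CS} X.~Chen, S.~Sun, \emph{Algebraic tangent cones of reflexive sheaves}, Int. Math. Res. Not. (2020).

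\bibitem{FC} G.~Faltings, C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem{FM} O.~Fujino, S.~Mori, \emph{A canonical bundle formula}, J. Differential Geom. 56 (2000).

\bibitem{HM} C.~Hacon, J.~McKernan, \emph{Boundedness of pluricanonical maps of varieties of general type}, Invent. Math. 166 (2006).

\bibitem{HMX} C.~Hacon, J.~McKernan, C.~Xu, \emph{On the birational automorphisms of varieties of general type}, Ann. of Math. 177 (2013).

\bibitem{IT} L.~Illusie, M.~Temkin, \emph{Gabber's modification theorem (absolute case)}, Expos\'e VIII in Ast\'erisque 363--364 (2014).

\bibitem{Ka} K.~Kato, \emph{Swan conductors for characters of degree one in the imperfect residue field case}, Contemp. Math. 83 (1989).

\bibitem{KU} T.~Katsura, K.~Ueno, \emph{On elliptic surfaces in characteristic $p$}, Math. Ann. 272 (1985).

\bibitem{Ke} S.~Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. 149 (1999).

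\bibitem{Ko} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem{Kue} K.~K\"unnemann, \emph{Projective regular models for abelian varieties, semistable reduction, and the height pairing}, Duke Math. J. 95 (1998).

\bibitem{Ku} K.~Kurano, \emph{The singular Riemann--Roch theorem and Hilbert--Kunz functions}, J. Algebra 304 (2006).

\bibitem{LLR} Q.~Liu, D.~Lorenzini, M.~Raynaud, \emph{N\'eron models, Lie algebras, and reduction of curves of genus one}, Invent. Math. 157 (2004).

\bibitem{MS} M.~Musta\c{t}\u{a}, K.~Schwede, \emph{A Frobenius variant of Seshadri constants}, Math. Ann. 358 (2014).

\bibitem{Ni} W.~Nizio\l, \emph{Toric singularities: log-blow-ups and global resolutions}, J. Algebraic Geom. 15 (2006).

\bibitem{OA} OpenAI, \emph{Uniform pluricanonical Iitaka fibrations}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Re} R.~Reboulet, \emph{The asymptotic Fubini--Study operator over general non-Archimedean fields}, Math. Z. 299 (2021).

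\bibitem{VZ} E.~Viehweg, D.-Q.~Zhang, \emph{Effective Iitaka fibrations}, J. Algebraic Geom. 18 (2009).

\bibitem{Zi} L.~Zimmermann, \emph{The torsion in the cohomology of wild elliptic fibers}, arXiv:1909.10891.

\end{thebibliography}

\end{document}
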